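\documentclass[reqno,11pt]{amsart}

\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate,tabularx}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\ch}{\mathbf{1}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\CM}{\mathcal{C}_M}
\newcommand{\Sl}{\mathcal{S}}
\newcommand{\bg}{\bar\gamma}

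\title[A short proof for $H^2$ SQG patches]
{A Short Proof of Local Well-Posedness for $H^2$ SQG Patches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen and Sun recently proved that patches with $H^2$ boundary are locally well-posed for the surface quasi-geostrophic (SQG) equation, and unique for the generalized equations with $0<\beta<1$. We give one short, self-contained proof of both theorems. Two patches are compared through the density of the area between their boundaries. This scalar solves a conservation law, and its $L^2$ norm obeys a linear Gr\"onwall inequality, even at $\beta=1$. Existence follows by smoothing the kernel and bounding the bending energy with Hardy's inequality. No derivative of the boundary beyond the second is used.
\end{abstract}

\maketitle

\section{Introduction}

We consider, for $0<\beta\le1$, the generalized surface quasi-geostrophic equation in the plane,
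\begin{equation}\label{eq:gSQG}\tag{gSQG}
\p_t\theta+u\cdot\nabla\theta=0,\qquad
u=\nabla^\perp\bigl(|\cdot|^{-\beta}*\theta\bigr),\qquad
\theta\big|_{t=0}=\theta_0 .
\end{equation}
Here $(a_1,a_2)^\perp=(-a_2,a_1)$. Up to a change of the unit of time, $u=\nabla^\perp(-\Delta)^{-1+\beta/2}\theta$. The case $\beta=1$ is the SQG equation \cite{CMT}, and the limit $\beta\to0$ corresponds to the 2D Euler equations.

A patch is a solution of the form $\theta(t)=\ch_{\Omega(t)}$. Its velocity is not Lipschitz, and for $\beta=1$ it is unbounded near $\p\Omega(t)$, so the equation is understood weakly. We use the class of \cite[Definition~1.1]{CS}. Let $\T=\R/2\pi\Z$, let $|x-y|$ be the distance in $\T$, and denote the arc--chord constant of $\gamma:\T\to\R^2$ by
$$
F(\gamma)=\sup_{x\ne y}\frac{|x-y|}{|\gamma(x)-\gamma(y)|}.
$$

\begin{definition}\label{def:patch}
A family $\{\Omega(t)\}_{t\in[0,T]}$ of bounded domains, each enclosed by a simple closed curve, is an \emph{$H^2$ patch solution} of \eqref{eq:gSQG} if the following hold.
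\begin{enumerate}[(i)]
\item The map $t\mapsto\ch_{\Omega(t)}$ is weakly continuous in $L^2(\R^2)$.
\item With $u(t)$ the velocity generated by $\ch_{\Omega(t)}$, every $\varphi\in C_c^\infty([0,T)\times\R^2)$ satisfies
$$
\int_0^T\!\!\int_{\Omega(t)}(\p_t\varphi+u\cdot\nabla\varphi)\dd\xi\dd t+\int_{\Omega(0)}\varphi(0,\xi)\dd\xi=0 .
$$
\item Each $\p\Omega(t)$ has a constant-speed parametrization over $\T$, and the $H^2$ norms and arc--chord constants of these parametrizations are bounded uniformly in $t$.
\end{enumerate}
\end{definition}

For the Euler equations, $C^{1,\alpha}$ patches stay regular for all time, by Chemin \cite{Chemin} and Bertozzi--Constantin \cite{BC}. For $\beta>0$ the general theory is local. Rodrigo \cite{Rodrigo} treated smooth periodic SQG fronts, and Gancedo \cite{Gancedo} constructed $H^3$ patches using a constant-speed contour equation. Uniqueness among patches was proved by Kiselev--Yao--Zlato\v{s} \cite{KYZ} for $H^3$ boundaries and $\beta<1$, and by C\'ordoba--C\'ordoba--Gancedo \cite{CCG} for $C^{2,\alpha}$ boundaries and $\beta=1$.

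At the level of $H^2$, Gancedo--Patel \cite{GP} obtained existence for $\beta<1$, and Luo \cite{Luo} obtained uniqueness for $\beta<1/2$. Jeon--Zlato\v{s} \cite{JZ} proved well-posedness for $\beta\le1/3$, allowing certain patches to touch. Kiselev--Luo \cite{KL} showed that for $0<\beta<1$ the problem is ill-posed in $C^{2,\alpha}$ and in a range of spaces $W^{2,p}$, $p\neq2$. For SQG, Gancedo--Nguyen--Patel \cite{GNP} reached $H^{2+s}$, $s>0$, and left $H^2$ open. Chen--Sun \cite{CS} settled that case, and also proved $H^2$ uniqueness for all $0<\beta<1$.

The purpose of this paper is to give a simpler proof of the two theorems of Chen and Sun. We state them in the range that the proof covers.

\begin{theorem}[Uniqueness]\label{thm:uniqueness}
Let $0<\beta\le1$. Two $H^2$ patch solutions on $[0,T]$ that agree at $t=0$ agree on $[0,T]$.
\end{theorem}

\begin{theorem}[Local well-posedness]\label{thm:lwp}
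Let $0<\beta\le1$, and let $\Omega_0$ be a bounded simply connected domain with $H^2$ boundary. For some $T>0$ there is a unique $H^2$ patch solution on $[0,T]$ with $\Omega(0)=\Omega_0$. Its boundary has a constant-speed parametrization in $C([0,T];H^2)$.
\end{theorem}

These contain \cite[Theorems~1.1 and~1.2]{CS}. At $\beta=1$, the passage from patches to contours in \cite[Proposition~2.1]{CS} assumes a parametrization in $C([0,T];H^2)$. Theorem~\ref{thm:uniqueness} does not require one.

The main new step is the comparison of two constant-speed contours $\gamma,\zeta$. Instead of estimating $\gamma'-\zeta'$, we estimate the scalar
$$
w=(\gamma-\zeta)^\perp\cdot\frac{\gamma'+\zeta'}{2},
$$
which is the density of the signed area between the curves. Once the base points are aligned, its $L^2$ norm is comparable to $\|\gamma-\zeta\|_{L^2}$. It satisfies
\begin{equation}\label{eq:intro}
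w_t=\p_x\left(\int_\T\frac{w(x)-w(y)}{|\gamma(x)-\gamma(y)|^\beta}\dd y+\bar\lambda w+E\right),
\qquad \|E\|_{L^2}\ls\|w\|_{L^2}^{3/2},
\end{equation}
where $\bar\lambda$ is the mean of the two tangential coefficients. The linear part is skew-adjoint up to a bounded operator. The $H^2$ bounds give $\|w'\|_{L^2}\ls\|w\|_{L^2}^{1/2}$, which is exactly what is needed to absorb $E$. Table~\ref{tab} lists the steps of \cite{CS} and what takes their place.

\begin{table}[ht]
\centering\small
\caption{The two proofs compared.}\label{tab}
\renewcommand{\arraystretch}{1.2}
\begin{tabularx}{\textwidth}{|l|X|X|}
\hline
Step & Chen--Sun \cite{CS} & This paper\\ \hline
Distance of two contours & $H^1$; Osgood's lemma at $\beta=1$ & $L^2$; Gr\"onwall's lemma\\ \hline
Tangential coefficients & Stability of their difference & A bound for each one\\ \hline
Endpoint kernel bound & Littlewood--Paley decomposition & Hardy's inequality\\ \hline
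Approximate solutions & Smoothed data, existence from \cite{Gancedo}, and an $H^3$ continuation estimate & An ODE in $H^2$\\ \hline
From patches to contours & Tubular coordinates, an ODE for the base point, and reparametrization & One test function and Lemma~\ref{lem:slice}\\ \hline
\end{tabularx}
\end{table}

Several ingredients come from earlier work. The constant-speed gauge, familiar from Hou--Lowengrub--Shelley \cite{HLS}, was brought to this problem in \cite{Gancedo}, together with symmetrization of the kernel. The constant-speed cancellations in Lemmas~\ref{lem:kernel} and~\ref{lem:operator} are those used in \cite{GNP,CS}, and \eqref{eq:hardy} is a pointwise substitute for the Besov embedding on which \cite{CS} relies. The bootstrap for the arc--chord constant and the final argument for continuity in $H^2$ follow \cite{CS}. Smoothing the equation, estimating the $L^2$ norm of the curvature and comparing curves in an $L^2$ sense is the strategy of \cite{JZ} for $\beta\le1/3$. The maximal function of the curvature is used in \cite{Luo}. For fronts that are graphs, the linearized equation has a conservation form like \eqref{eq:intro}, and Ai--Avadanei \cite{AA} analyze it by normal forms to prove well-posedness in $H^s$, $s>2$. No result of these papers is used below.

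Section~\ref{sec:contour} sets up the contour equation and fixes the gauge. Theorem~\ref{thm:uniqueness} is proved in Section~\ref{sec:uniqueness} and Theorem~\ref{thm:lwp} in Section~\ref{sec:existence}. Appendix~\ref{sec:appendix} connects weak solutions with contours.

\section{Contour dynamics and the tangential gauge}\label{sec:contour}

\subsection{Constant-speed curves}

Write $f'=\p_xf$, $\|f\|_q=\|f\|_{L^q(\T)}$ and $a\times b=a^\perp\cdot b$. For $x,y\in\T$, let $h\in(-\pi,\pi]$ represent $x-y$, and set
$$
\Delta f=f(x)-f(y),\qquad D=\p_x+\p_y .
$$
Thus $D$ is differentiation in $x$ at fixed $h$. Functions written without an argument are evaluated at $x$, and integrals without a domain are over $\T$.

Let $\CM$ be the set of positively oriented constant-speed curves $\gamma:\T\to\R^2$ with $\|\gamma\|_{H^2}\le M$ and $F(\gamma)\le M$. The domain enclosed by $\gamma$ is $\Omega_\gamma$. Unless stated otherwise, constants in $\ls$ and $O(\cdot)$ depend only on $M$ and $\beta$. For $\gamma\in\CM$,
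\begin{equation}\label{eq:basic}
M^{-1}\le|\gamma'|\ls1,\qquad \gamma'\cdot\gamma''=0,\qquad
|h|\ls|\Delta\gamma|\ls|h|,\qquad |\Delta\gamma'|\ls|h|^{1/2}.
\end{equation}
If $\gamma,\zeta\in\CM$, $z=\gamma-\zeta$ and $\delta=\|z\|_2$, then interpolation with $\|z\|_{H^2}\le 2M$ gives
\begin{equation}\label{eq:interp}
\|z\|_\infty\ls\delta^{3/4},\qquad \|z'\|_2\ls\delta^{1/2},\qquad \|z'\|_\infty\ls\delta^{1/4}.
\end{equation}
We give $\CM$ the $C^1$ topology, which by \eqref{eq:interp} is also its $L^2$ topology. It is compact, and $\gamma\mapsto\ch_{\Omega_\gamma}\in L^1(\R^2)$ is continuous on it, since $\ch_{\Omega_\gamma}$ is the winding number of $\gamma$.

\begin{lemma}[Swept area]\label{lem:area}
Let $\gamma,\zeta$ be positively oriented regular simple closed $C^1$ curves. Put $z=\gamma-\zeta$ and $\gamma_\sigma=\zeta+\sigma z$. For every $\varphi\in C^\infty(\R^2)$,
$$
\int_{\Omega_\gamma}\varphi-\int_{\Omega_\zeta}\varphi
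=\int_0^1\!\!\int\varphi(\gamma_\sigma)\,z\times\gamma_\sigma'\dd x\dd\sigma .
$$
\end{lemma}

\begin{proof}
Take a smooth field $\Phi$ with $\operatorname{div}\Phi=\varphi$. The divergence theorem gives $\int_{\Omega_\gamma}\varphi=\int\Phi(\gamma)\times\gamma'\dd x$, and likewise for $\zeta$. With $A=\nabla\Phi(\gamma_\sigma)$, an integration by parts gives
$$
\frac{\mathrm d}{\mathrm d\sigma}\int\Phi(\gamma_\sigma)\times\gamma_\sigma'\dd x
=\int\bigl(Az\times\gamma_\sigma'+z\times A\gamma_\sigma'\bigr)\dd x
=\int(\operatorname{tr}A)\,z\times\gamma_\sigma'\dd x .\qedhere
$$
\end{proof}

We treat the true and the smoothed kernels together. For $0\le\eps\le1$ and $\gamma\in\CM$, set
$$
k_\eps(\xi)=(|\xi|^2+\eps^2)^{-\beta/2},\qquad K(x,y)=k_\eps(\Delta\gamma),\qquad
m(x,y)=\left|\int_{x-h}^x|\gamma''(r)|\dd r\right|,\qquad Q=\frac{m^2}{h^2}.
$$
Both $K$ and $Q$ are symmetric in $(x,y)$ almost everywhere. Hardy's inequality,
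$\int_0^\pi(h^{-1}\int_0^hf)^2\dd h\le4\int_0^\pi f^2$, applied on each side of $x$, and then symmetry, give
\begin{equation}\label{eq:hardy}
\sup_x\int Q\dd y\le4\|\gamma''\|_2^2\ls1,\qquad
\iint Q\,\bigl(|f(x)|+|f(y)|\bigr)^2\dd x\dd y\ls\|f\|_2^2 .
\end{equation}

\begin{lemma}\label{lem:kernel}
For $\gamma\in\CM$, uniformly in $0\le\eps\le1$,
\begin{align}
K\ls|h|^{-1},\qquad |DK|+|\p_xK|\,|\Delta\gamma'|^2&\ls Q,\label{eq:DK}\\
|\Delta\gamma'|\,|D^2K|&\ls Q\left(|\gamma''(x)|+|\gamma''(y)|+\frac m{|h|}\right).\label{eq:D2K}
\end{align}
\end{lemma}

\begin{proof}
The kernel is a function of $R=|\Delta\gamma|^2$, and its $j$-th derivative in $R$ is $O(|h|^{-1-2j})$ for $j=0,1,2$. We have $|\Delta\gamma'|\le m\ls1$ and
$$
|\Delta\gamma-h\gamma'(x)|\le|h|m,\qquad |\Delta\gamma-h\gamma'(y)|\le|h|m .
$$
Since the speed is constant, $\gamma'(x)+\gamma'(y)$ is orthogonal to $\Delta\gamma'$, and $\gamma'$ is orthogonal to $\gamma''$. Therefore
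$$
|DR|=2|\Delta\gamma\cdot\Delta\gamma'|\ls|h|m^2,\qquad
|D^2R|=2\bigl||\Delta\gamma'|^2+\Delta\gamma\cdot\Delta\gamma''\bigr|
\ls m^2+|h|m\bigl(|\gamma''(x)|+|\gamma''(y)|\bigr).
$$
Also $|\p_xR|\ls|h|$. Both estimates now follow from the chain rule.
\end{proof}

\subsection{The contour equation}

By Green's formula, the velocity generated by $\Omega_\gamma$ through $k_\eps$ is
\begin{equation}\label{eq:velocity}
u_\eps(\xi)=\nabla^\perp(k_\eps*\ch_{\Omega_\gamma})(\xi)=-\int k_\eps(\xi-\gamma(y))\,\gamma'(y)\dd y .
\end{equation}
As $\eps\to0$ it converges to $u=u_0$ in $L^1_{\rm loc}$. Define
$$
\N_\eps(\gamma)=\int K\,\Delta\gamma'\dd y,\qquad g=\frac12\int\p_xK\,|\Delta\gamma'|^2\dd y,
$$
and abbreviate $\N=\N_0$. For $\eps>0$,
\begin{equation}\label{eq:tangent}
\N_\eps(\gamma)=u_\eps(\gamma)+\gamma'\int K\dd y ,
\end{equation}
so $\N_\eps(\gamma)$ and $u_\eps(\gamma)$ have the same normal component. Since $K|\Delta\gamma'|\ls|h|^{-1/2}$, the map $(\eps,\gamma,x)\mapsto\N_\eps(\gamma)(x)$ is continuous on $[0,1]\times\CM\times\T$. This bound, \eqref{eq:hardy} and \eqref{eq:DK} also give
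\begin{equation}\label{eq:Ng}
\|\N_\eps(\gamma)\|_\infty+\|g\|_\infty\ls1 .
\end{equation}

\begin{lemma}\label{lem:operator}
For $\gamma\in\CM$, $0\le\eps\le1$ and $\varphi\in C_c^\infty(\R^2)$,
\begin{align}
\int_{\Omega_\gamma}u_\eps\cdot\nabla\varphi&=\int\varphi(\gamma)\,\N_\eps(\gamma)\times\gamma'\dd x,\label{eq:flux}\\
\bigl(\gamma'\cdot\N_\eps(\gamma)\bigr)'&=\gamma''\cdot\N_\eps(\gamma)+g.\label{eq:stretch}
\end{align}
\end{lemma}

\begin{proof}
Let $\eps>0$. The first identity is the divergence theorem combined with \eqref{eq:tangent}. For the second, constant speed gives $\gamma'\cdot\N_\eps(\gamma)=\frac12\int K|\Delta\gamma'|^2\dd y$, and we differentiate in $x$. Dominated convergence gives the case $\eps=0$, with \eqref{eq:stretch} understood in distributions.
\end{proof}

For a family of domains with boundaries in $\CM$, conditions (i) and (ii) of Definition~\ref{def:patch} are together equivalent to
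\begin{equation}\label{eq:weak}
\int_{\Omega(t)}\varphi-\int_{\Omega(s)}\varphi=\int_s^t\!\!\int_{\Omega(r)}u\cdot\nabla\varphi\dd\xi\dd r
\qquad\text{for all }s,t\in[0,T],\ \varphi\in C_c^\infty(\R^2).
\end{equation}
Indeed, the inner integral is bounded by \eqref{eq:Ng} and \eqref{eq:flux}, and it suffices to test (ii) with products $\chi(t)\varphi(\xi)$. By \eqref{eq:weak}, a patch solution can be restarted at any time.

\begin{definition}
An \emph{$\eps$-contour solution} is a map $\gamma:[0,T]\to\CM$ that is Lipschitz with values in $L^2$ and satisfies, for almost every $t$,
\begin{equation}\label{eq:contour}
\gamma_t=\N_\eps(\gamma)+\lambda_\gamma\gamma'
\end{equation}
with some scalar function $\lambda_\gamma$. Equivalently, $(\gamma_t-\N_\eps(\gamma))\times\gamma'=0$. When $\eps=0$ we call it a \emph{contour solution}.
\end{definition}

Here $\gamma_t$ is the derivative in $L^2$, which exists at almost every time.

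\subsection{The gauge}

Constant speed determines $\lambda_\gamma$ up to a function of time. We need only the following bound.

\begin{lemma}\label{lem:lambda}
Every $\eps$-contour solution satisfies $\|\lambda_\gamma'\|_\infty\ls1$ for almost every $t$.
\end{lemma}

\begin{proof}
Let $\phi\in C^\infty(\T)$ have mean zero. Then
$$
0=\int\phi\,\bigl(|\gamma'(s)|^2-|\gamma'(t)|^2\bigr)\dd x
=-\int\bigl(\phi\,(\gamma'(s)+\gamma'(t))\bigr)'\cdot\bigl(\gamma(s)-\gamma(t)\bigr)\dd x .
$$
Divide by $s-t$ and let $s\to t$, where $t$ is a time at which \eqref{eq:contour} holds. In $L^2$, the first factor converges weakly and the difference quotient strongly. With \eqref{eq:stretch} we get
$$
0=\int(\phi\gamma')'\cdot\gamma_t\dd x=-\int\phi\,g\dd x+|\gamma'|^2\int\phi'\lambda_\gamma\dd x .
$$
Hence $|\gamma'|^2\lambda_\gamma'=\frac1{2\pi}\int g\dd x-g$, and \eqref{eq:Ng} applies.
\end{proof}

The remaining freedom is a shift of the parameter. Near a fixed curve $\gamma_0\in\CM$ we remove it by the usual orthogonality condition of modulation theory:
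$$
\Sl_\eta=\left\{\gamma\in\CM:\ \|\gamma-\gamma_0\|_{C^1}\le\eta,\quad\int\gamma\cdot\gamma_0'\dd x=0\right\}.
$$
Note that $\gamma_0\in\Sl_\eta$. For two curves $\gamma,\zeta\in\Sl_\eta$ we write throughout
\begin{equation}\label{eq:notation}
z=\gamma-\zeta,\qquad \bg=\frac{\gamma+\zeta}2,\qquad
w=z\times\bg',\qquad p=z\cdot\bg',\qquad c=z'\cdot\bg',\qquad \delta=\|z\|_2 .
\end{equation}
The quantity $c=\frac12(|\gamma'|^2-|\zeta'|^2)$ does not depend on $x$. Because of this, the normal part $w$ of $z$ controls the tangential part $p$.

\begin{lemma}\label{lem:slice}
There is $\eta_0=\eta_0(M)\in(0,\frac1{2M}]$ such that, for all $\gamma,\zeta\in\Sl_{\eta_0}$,
$$
|c|+\|p\|_\infty+\delta\ls\|w\|_2\ls\delta .
$$
\end{lemma}

\begin{proof}
Let $\gamma,\zeta\in\Sl_\eta$ with $\eta\le\frac1{2M}$, so that $|\bg'|\ge\frac1{2M}$. Since $\gamma''$ is orthogonal to $\gamma'$,
$$
|z\cdot\gamma''|\ls|z\times\gamma'|\,|\gamma''|\ls(|w|+\eta|z|)\,|\gamma''|,
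$$
and the same holds for $\zeta$. Thus $\|z\cdot\bg''\|_1\ls\|w\|_2+\eta\delta$. Next,
\begin{equation}\label{eq:p}
p'=c+z\cdot\bg''
\end{equation}
has mean zero, so $|c|+\|p'\|_1\ls\|w\|_2+\eta\delta$. The orthogonality condition gives $\int p\dd x=\int z\cdot(\bg'-\gamma_0')\dd x=O(\eta\delta)$. Together with $|z|\ls|p|+|w|$, these bounds yield
$$
|c|+\|p\|_\infty+\delta\ls\|w\|_2+\eta\delta .
$$
For small $\eta$ the last term is absorbed. The bound $\|w\|_2\ls\delta$ is immediate.
\end{proof}

The next proposition is proved in Appendix~\ref{sec:appendix}, using only the present section.

\begin{proposition}\label{prop:equivalence}
\begin{enumerate}[(a)]
\item The domains enclosed by a contour solution form an $H^2$ patch solution.
\item Let $\Omega(t)$ be an $H^2$ patch solution with boundaries in $\CM$, and let $\gamma_0\in\CM$ parametrize $\p\Omega(0)$. There are $\tau>0$ and a contour solution $\gamma:[0,\tau]\to\Sl_{\eta_0}$ with $\gamma(0)=\gamma_0$ and $\Omega_{\gamma(t)}=\Omega(t)$.
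\end{enumerate}
\end{proposition}

\section{Uniqueness for $0<\beta\le1$}\label{sec:uniqueness}

In this section $\gamma,\zeta\in\Sl_{\eta_0}$, and we use the notation \eqref{eq:notation}. For $0\le\sigma\le1$ put
$$
\gamma_\sigma=\zeta+\sigma z,\qquad K_\sigma=|\Delta\gamma_\sigma|^{-\beta}.
$$
Since $\|\gamma_\sigma'-\gamma_0'\|_\infty\le\frac1{2M}$, where $\gamma_0$ is the center of $\Sl_{\eta_0}$, we have $|\Delta\gamma_\sigma|\ge|h|/(2M)$. From now on the subscript $\sigma$ is kept symbolic, so that $\gamma_0$ always denotes this center. The kernels of $\gamma$ and $\zeta$ are $K_1$ and $K_0$.

\subsection{Estimates for a pair of curves}

\begin{lemma}\label{lem:pair}
We have
$$
\|w'\|_2\ls\delta^{1/2},\qquad \|z\times z'\|_2\ls\delta^{3/2},\qquad
|K_\sigma-K_1|\ls\delta^{3/4}|h|^{-3/2}.
$$
\end{lemma}

\begin{proof}
The first bound follows from $w'=z'\times\bg'+z\times\bg''$ and \eqref{eq:interp}. For the second, expand $z$ and $z'$ in the frame $\bg',(\bg')^\perp$ to get
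$$
|\bg'|^2\,z\times z'=p\,(\bg'\times z')+cw .
$$
By Lemma~\ref{lem:slice} and \eqref{eq:interp}, this is $O(\delta^{3/2}+\delta^2)=O(\delta^{3/2})$ in $L^2$.

For the third, we start from
$$
\p_\sigma|\Delta\gamma_\sigma|^2=2\Delta z\cdot\Delta\bg+(2\sigma-1)|\Delta z|^2 .
$$
By \eqref{eq:interp}, $|\Delta z|^2\ls\|z\|_\infty^{1/2}(|h|\,\|z'\|_\infty)^{3/2}\ls\delta^{3/4}|h|^{3/2}$. The chord $\Delta\bg$ differs from both $h\bg'(x)$ and $h\bg'(y)$ by $O(|h|^{3/2})$, so
$$
\Delta z\cdot\Delta\bg=h\,\Delta p+O\bigl(\|z\|_\infty|h|^{3/2}\bigr).
$$
By \eqref{eq:p}, $|\Delta p|\le|h|^{1/2}\|p'\|_2\ls|h|^{1/2}(|c|+\|z\|_\infty)\ls\delta^{3/4}|h|^{1/2}$. Altogether,
$|\p_\sigma K_\sigma|\ls|h|^{-3}\,\delta^{3/4}|h|^{3/2}$, and we integrate in $\sigma$.
\end{proof}

The difference of the two normal fluxes is an exact derivative.

\begin{lemma}\label{lem:potential}
In the sense of distributions,
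$$
\N(\gamma)\times\gamma'-\N(\zeta)\times\zeta'=G',\qquad
G=\int_0^1\!\!\int K_\sigma\,\Delta z\times\gamma_\sigma'(y)\dd y\dd\sigma .
$$
\end{lemma}

\begin{proof}
For $\eps>0$, consider the stream function along the curve,
$$
\psi_\gamma(x)=(k_\eps*\ch_{\Omega_\gamma})(\gamma(x))=\int_{\Omega_\gamma-\gamma(x)}k_\eps .
$$
By \eqref{eq:velocity} and \eqref{eq:tangent}, $\psi_\gamma'=-u_\eps(\gamma)\times\gamma'=-\N_\eps(\gamma)\times\gamma'$. For fixed $x$, apply Lemma~\ref{lem:area} with $\varphi=k_\eps$ to the translated curves $\gamma-\gamma(x)$ and $\zeta-\zeta(x)$. This gives
$$
\psi_\gamma-\psi_\zeta=-\int_0^1\!\!\int k_\eps(\Delta\gamma_\sigma)\,\Delta z\times\gamma_\sigma'(y)\dd y\dd\sigma .
$$
The integrand is bounded uniformly in $\eps$. Differentiate in $x$ and let $\eps\to0$.
\end{proof}

\subsection{The \texorpdfstring{$L^2$}{L2} estimate}

\begin{proposition}\label{prop:stability}
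Let $\gamma,\zeta:[0,\tau]\to\Sl_{\eta_0}$ be contour solutions. Then
$$
\|\gamma(t)-\zeta(t)\|_2\le Ce^{Ct}\|\gamma(0)-\zeta(0)\|_2,
$$
where $C$ depends only on $M$, $\beta$ and the Lipschitz constants of $\gamma,\zeta$ in time.
\end{proposition}

\begin{proof}
In this proof the implicit constants may also depend on the two Lipschitz constants. By \eqref{eq:Ng} and \eqref{eq:contour}, $\lambda_\gamma$ and $\lambda_\zeta$ are bounded in $L^2$. By Lemma~\ref{lem:lambda} they are then bounded in $W^{1,\infty}$. Put $\bar\lambda=\frac12(\lambda_\gamma+\lambda_\zeta)$.

\medskip
\textbf{(I) The equation for $w$.}
For $\phi\in C^\infty(\T)$,
$$
\int\phi\,\bigl(w(s)-w(t)\bigr)\dd x
=\int\phi\,\bigl(z(s)-z(t)\bigr)\times\bg'(s)\dd x-\int\bigl(\phi z(t)\bigr)'\times\bigl(\bg(s)-\bg(t)\bigr)\dd x .
$$
So $\int\phi w\dd x$ is Lipschitz in time, and in distributions
$$
w_t=z_t\times\bg'+\bg_t\times z'+(z\times\bg_t)'
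=\gamma_t\times\gamma'-\zeta_t\times\zeta'+(z\times\bg_t)' .
$$
By \eqref{eq:contour} and Lemma~\ref{lem:potential}, $w_t=(G+z\times\bg_t)'$. Moreover,
$$
z\times\bg_t=\frac12\,z\times\int\bigl(K_1\Delta\gamma'+K_0\Delta\zeta'\bigr)\dd y
+\bar\lambda w+\frac14(\lambda_\gamma-\lambda_\zeta)\,z\times z' .
$$
Replace every kernel here and in $G$ by $K_1$. Since $\int_0^1\gamma_\sigma'\dd\sigma=\bg'$ and
$$
\Delta z\times\bg'(y)+z(x)\times\Delta\bg'=\Delta w,
$$
we arrive at
\begin{equation}\label{eq:w}
w_t=\left(\int K_1\Delta w\dd y+\bar\lambda w+E\right)',
\end{equation}
with
$$
E=\int_0^1\!\!\int(K_\sigma-K_1)\,\Delta z\times\gamma_\sigma'(y)\dd y\dd\sigma
+\frac12\,z\times\int(K_0-K_1)\Delta\zeta'\dd y+\frac14(\lambda_\gamma-\lambda_\zeta)\,z\times z' .
$$

\textbf{(II) The remainder.}
At fixed $h$, \eqref{eq:interp} gives
$$
\|\Delta z\|_{L^2_x}\ls\min\{\delta,\delta^{1/2}|h|\},\qquad
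\|z\|_\infty\|\Delta\zeta'\|_{L^2_x}\ls\delta^{3/4}|h| .
$$
By Lemma~\ref{lem:pair} and Minkowski's inequality,
\begin{equation}\label{eq:E}
\|E\|_2\ls\delta^{3/4}\int_0^\pi\Bigl(\min\{\delta,\delta^{1/2}h\}+\delta^{3/4}h\Bigr)\frac{\mathrm dh}{h^{3/2}}+\delta^{3/2}\ls\delta^{3/2},
\end{equation}
as one sees by splitting the integral of the minimum at $h=\delta^{1/2}$.

\medskip
\textbf{(III) Conclusion.}
We have $w\in L^\infty_tH^1$. In particular $K_1|\Delta w|\ls|h|^{-1/2}$, and \eqref{eq:w} gives $w_t\in L^\infty_tH^{-1}$. Hence $\|w\|_2^2$ is absolutely continuous, with derivative $2\langle w_t,w\rangle$. Symmetrizing in $(x,y)$, and then integrating by parts at fixed $h$, we find
$$
-\iint w'(x)K_1\Delta w\dd y\dd x=-\frac14\iint K_1\,D\bigl((\Delta w)^2\bigr)\dd y\dd x=\frac14\iint DK_1\,(\Delta w)^2\dd y\dd x .
$$
Therefore, by \eqref{eq:hardy}, \eqref{eq:DK}, Lemma~\ref{lem:pair} and \eqref{eq:E},
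$$
\frac12\ddt\|w\|_2^2
=\frac14\iint DK_1\,(\Delta w)^2\dd y\dd x+\frac12\int\bar\lambda'w^2\dd x-\int w'E\dd x
\ls\|w\|_2^2+\delta^{1/2}\delta^{3/2}.
$$
By Lemma~\ref{lem:slice}, $\delta$ and $\|w\|_2$ are comparable. Gr\"onwall's lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniqueness}]
Choose $M$ so that both solutions have boundaries in $\CM$. Let $t_0$ be the supremum of the times up to which they agree. By weak continuity they agree at $t_0$. If $t_0<T$, restart both at $t_0$ and apply Proposition~\ref{prop:equivalence}(b) to each, with the same $\gamma_0$. By Proposition~\ref{prop:stability} the two contours coincide for a further positive time, a contradiction.
\end{proof}

\section{Local well-posedness}\label{sec:existence}

\subsection{The a priori estimate}

The bending energy of a regular $H^2$ curve $X$ is the integral of its squared curvature with respect to arclength,
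$$
B(X)=\int\frac{(X'\times X'')^2}{|X'|^5}\dd x .
$$
It is a smooth function on the open set of regular curves in $H^2$, and it is invariant under reparametrization. For a constant-speed curve, $B(\gamma)=|\gamma'|^{-3}\|\gamma''\|_2^2$.

\begin{proposition}\label{prop:bending}
Let $\gamma\in\CM$, $0<\eps\le1$ and $U=u_\eps(\gamma)$. Then, uniformly in $\eps$,
$$
\left|\frac{\mathrm d}{\mathrm ds}\Big|_{s=0}B(\gamma+sU)\right|\ls1 .
$$
\end{proposition}

\begin{proof}
Since $\gamma''$ is a multiple of $(\gamma')^\perp$, direct differentiation gives
\begin{equation}\label{eq:variation}
\frac{\mathrm d}{\mathrm ds}\Big|_{s=0}B(\gamma+sU)
=\frac2{|\gamma'|^3}\int\gamma''\cdot U''\dd x-\frac3{|\gamma'|^5}\int|\gamma''|^2\,\gamma'\cdot U'\dd x .
\end{equation}

\textbf{(I) The stretching term.}
We have $U=-\int K\gamma'(y)\dd y$. Using $\gamma'(x)\cdot\gamma'(y)=|\gamma'|^2-\frac12|\Delta\gamma'|^2$ and $\int\p_yK\dd y=0$, we get
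$$
\gamma'\cdot U'=-\int\p_xK\,\gamma'(x)\cdot\gamma'(y)\dd y=g-|\gamma'|^2\int DK\dd y .
$$
This is $O(1)$ by \eqref{eq:hardy}, \eqref{eq:DK} and \eqref{eq:Ng}. So the last term of \eqref{eq:variation} is $O(1)$.

\medskip
\textbf{(II) The main term.}
The rule $\p_x\int A(x,y)f(y)\dd y=\int(DA\,f(y)+A\,f'(y))\dd y$, used twice with $f=\gamma'$, gives
$$
U''=-\int\bigl(D^2K\,\gamma'(y)+DK\,\gamma''(y)+\p_xK\,\gamma''(y)\bigr)\dd y .
$$
Pair this with $\gamma''(x)$. In the first term, $-\gamma''(x)\cdot\gamma'(y)=\gamma''(x)\cdot\Delta\gamma'$. In the last, symmetry allows us to replace $\p_xK$ by $\frac12DK$. Hence
$$
\int\gamma''\cdot U''\dd x=\iint D^2K\,\gamma''(x)\cdot\Delta\gamma'\dd y\dd x-\frac32\iint DK\,\gamma''(x)\cdot\gamma''(y)\dd y\dd x .
$$
Let $f$ be the uncentered Hardy--Littlewood maximal function of $|\gamma''|$. Then $|\gamma''|\le f$ almost everywhere, $m/|h|\le f(x)$, and $\|f\|_2\ls\|\gamma''\|_2$. By Lemma~\ref{lem:kernel} and \eqref{eq:hardy},
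$$
\left|\int\gamma''\cdot U''\dd x\right|\ls\iint Q\,\bigl(f(x)+f(y)\bigr)^2\dd y\dd x\ls1 .\qedhere
$$
\end{proof}

\subsection{Existence of contour solutions}

\begin{proposition}\label{prop:existence}
There are $T,C>0$, depending only on $M$ and $\beta$, with the following property. For each $\gamma_0\in\mathcal C_{M/2}$ there is a contour solution $\gamma:[0,T]\to\CM$ with $\gamma(0)=\gamma_0$, $\|\gamma_t\|_\infty\le C$ and
\begin{equation}\label{eq:B}
B(\gamma(t))\le B(\gamma_0)+Ct .
\end{equation}
\end{proposition}

\begin{proof}
\textbf{(I) The smoothed flow.}
Fix $0<\eps\le1$. For $X\in H^2$, let $v[X](\xi)=-\int k_\eps(\xi-X(y))X'(y)\dd y$. This field is smooth and divergence-free. As $k_\eps$ and all its derivatives are bounded, the map $X\mapsto v[X]\circ X$ is Lipschitz on bounded subsets of $H^2$. Picard's theorem gives a maximal solution $X\in C^1_tH^2$ of
$$
X_t=v[X]\circ X,\qquad X(0)=\gamma_0 .
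$$
The curve $X(t)$ is the image of $\gamma_0$ under a flow of area-preserving diffeomorphisms. It is therefore regular, simple and positively oriented, and it encloses a domain $\Omega_X$ of constant area. By \eqref{eq:velocity}, $v[X]=\nabla^\perp k_\eps*\ch_{\Omega_X}$ is bounded in $C^2(\R^2)$ uniformly in time. Gr\"onwall's lemma, applied to $X$, $X'$ and $X''$ in turn, shows that $X$ is global.

\medskip
\textbf{(II) Reparametrization.}
The normalized arclength $a\mapsto2\pi\int_0^a|X'|\big/\int_\T|X'|$ is $C^1$ in $(t,a)$, with positive derivative in $a$. Composing $X$ with its inverse gives a constant-speed parametrization $\gamma^\eps$ that is $C^1$ in $(t,x)$, with $\gamma^\eps(0)=\gamma_0$. Its velocity differs from $u_\eps(\gamma^\eps)$ by a tangent vector. By \eqref{eq:tangent} it solves \eqref{eq:contour} with a continuous coefficient $\lambda$. After replacing $x$ by $x+b(t)$, where $b(0)=0$ and $b_t=-\frac1{2\pi}\int\lambda\dd x$, we may assume that $\lambda$ has mean zero.

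\medskip
\textbf{(III) Uniform lifespan.}
The quantities $\|\gamma^\eps\|_{H^2}$ and $1/F(\gamma^\eps)$ are continuous in time, because
\begin{equation}\label{eq:control}
\|(\gamma^\eps)''\|_2^2=|(\gamma^\eps)'|^3B(X),\qquad
\left|\frac1{F(\gamma)}-\frac1{F(\zeta)}\right|\le\|\gamma'-\zeta'\|_\infty .
\end{equation}
Let $[0,T_\eps]\subset[0,1]$ be the largest interval on which $\gamma^\eps\in\CM$. On it, Lemma~\ref{lem:lambda} and \eqref{eq:Ng} give $\|\gamma^\eps_t\|_\infty\ls1$, and then \eqref{eq:interp} gives $\|\gamma^\eps(t)-\gamma_0\|_{C^1}\ls t^{1/4}$. Since $B$ is invariant under reparametrization, $\ddt B(X)$ is the derivative estimated in Proposition~\ref{prop:bending}, taken at $\gamma^\eps(t)$. Thus
\begin{equation}\label{eq:Beps}
|B(\gamma^\eps(t))-B(\gamma_0)|\ls t .
\end{equation}
By \eqref{eq:control}, $\|\gamma^\eps\|_{H^2}^2$ and $1/F(\gamma^\eps)$ stay within $O(t^{1/4})$ of their initial values. If $T_\eps<1$, then $\|\gamma^\eps\|_{H^2}$ or $F(\gamma^\eps)$ has grown from at most $M/2$ to $M$ by the time $T_\eps$. Hence $T_\eps\ge T$ for some $T=T(M,\beta)>0$.

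\medskip
\textbf{(IV) Passage to the limit.}
The maps $\gamma^\eps:[0,T]\to\CM$ are equicontinuous, and $\CM$ is compact. Along a sequence $\eps\to0$, we have $\gamma^\eps\to\gamma$ in $C([0,T];\CM)$ and $\gamma^\eps_t\to\gamma_t$ weakly-$*$ in $L^\infty$. By continuity, $\N_\eps(\gamma^\eps)\to\N(\gamma)$ uniformly. We may therefore pass to the limit in $(\gamma^\eps_t-\N_\eps(\gamma^\eps))\times(\gamma^\eps)'=0$. Finally, \eqref{eq:B} follows from \eqref{eq:Beps} and the weak lower semicontinuity of $\|\gamma''\|_2$.
\end{proof}

\subsection{Strong \texorpdfstring{$H^2$}{H2} time continuity}

\begin{proof}[Proof of Theorem~\ref{thm:lwp}]
A positively oriented constant-speed parametrization $\gamma_0$ of $\p\Omega_0$ belongs to $\mathcal C_{M/2}$ for some $M$. Let $\gamma$ be given by Proposition~\ref{prop:existence}. By Proposition~\ref{prop:equivalence}(a), $\Omega(t)=\Omega_{\gamma(t)}$ is an $H^2$ patch solution. It is unique by Theorem~\ref{thm:uniqueness}.

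It remains to prove that $\gamma\in C([0,T];H^2)$. Fix $t_0$ and apply Proposition~\ref{prop:existence} to $\gamma(t_0)$, with $2M$ in place of $M$. By uniqueness, the resulting patch is $\Omega(t_0+\cdot)$ for a short time. So \eqref{eq:B} gives $\limsup_{t\downarrow t_0}B(\gamma(t))\le B(\gamma(t_0))$ when $t_0<T$.

The same holds as $t\uparrow t_0$ when $t_0>0$. Indeed, if $\rho$ is a reflection of the plane, then $\rho\Omega$ generates the velocity $-\rho u\circ\rho$. Hence $t\mapsto\rho\Omega(t_0-t)$ satisfies \eqref{eq:weak}, and $B$ is unchanged by $\rho$.

Thus $\limsup_{t\to t_0}\|\gamma''(t)\|_2\le\|\gamma''(t_0)\|_2$. Since $\gamma$ is continuous in $C^1$ and bounded in $H^2$, we also have $\gamma''(t)\to\gamma''(t_0)$ weakly in $L^2$. The convergence is therefore strong.
\end{proof}

\begin{remark}
Continuous dependence follows as well. Suppose that initial curves in $\mathcal C_{M/2}$ converge in $L^2$. The corresponding solutions of Proposition~\ref{prop:existence} are precompact in $C([0,T];\CM)$, and each limit is a contour solution, as in step~\textup{(IV)}. By Theorem~\ref{thm:uniqueness}, the boundaries converge in $C^1$, uniformly in time and up to shifts of the parameter.
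\end{remark}

\appendix

\section{From weak solutions to contours}\label{sec:appendix}

A patch solution comes with no parametrization that is regular in time. We show that the one closest to $\gamma_0$ is Lipschitz.

\begin{proof}[Proof of Proposition~\ref{prop:equivalence}]
\textbf{(I) Lipschitz families.}
Let $\gamma:[0,T]\to\CM$ be Lipschitz with values in $L^2$, and let $\varphi\in C_c^\infty(\R^2)$. By Lemma~\ref{lem:area}, $t\mapsto\int_{\Omega_{\gamma(t)}}\varphi$ is Lipschitz, with derivative $\int\varphi(\gamma)\,\gamma_t\times\gamma'\dd x$ whenever $\gamma_t$ exists. By \eqref{eq:flux}, the domains $\Omega_{\gamma(t)}$ satisfy \eqref{eq:weak} if and only if, for every $\varphi$,
$$
\int\varphi(\gamma)\,\bigl(\gamma_t-\N(\gamma)\bigr)\times\gamma'\dd x=0\qquad\text{for almost every }t .
$$
Let $\varphi$ range over a countable set that is dense in the uniform norm. Since $\gamma(t)$ is injective, this condition is equivalent to \eqref{eq:contour} with $\eps=0$. This proves (a), and reduces (b) to finding a Lipschitz parametrization in $\Sl_{\eta_0}$.

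\medskip
\textbf{(II) Choice of the base point.}
The parametrizations of $\p\Omega(t)$ in $\CM$ are the shifts of any one of them. Let $\gamma(t)$ be one that minimizes the $L^2$ distance to $\gamma_0$. Then $\gamma(0)=\gamma_0$. The function $a\mapsto\|\gamma(t)-\gamma_0(\cdot-a)\|_2^2$ is minimal at $a=0$, so $\int\gamma(t)\cdot\gamma_0'\dd x=0$.

We claim that $\gamma(t)\to\gamma_0$ in $C^1$ as $t\to0$. Suppose that $t_n\to0$ and $\gamma(t_n)\to\zeta$ in $\CM$. Weak continuity gives $\Omega_\zeta=\Omega(0)$, so $\gamma_0=\zeta(\cdot+a)$ for some $a$. By minimality,
$$
\|\gamma(t_n)-\gamma_0\|_2\le\|\gamma(t_n,\cdot+a)-\gamma_0\|_2\longrightarrow0 .
$$
The claim follows by compactness. Thus, for any $\eta\le\eta_0$, there is $\tau\in(0,1]$ such that $\gamma(t)\in\Sl_\eta$ on $[0,\tau]$. Below, $s,t\in[0,\tau]$, and $\eta$ is small in terms of $M$ and $\beta$.

\medskip
\textbf{(III) The boundary moves at bounded speed.}
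Fix $x$, and let $d\le2\eta$ be the distance from $\xi=\gamma(t,x)$ to $\p\Omega(s)$. We show that
\begin{equation}\label{eq:hausdorff}
d\ls|t-s| .
\end{equation}
Assume $d>0$. Take $\phi\in C_c^\infty(B_d(\xi))$ with $\phi\ge0$, $\phi=1$ on $B_{d/2}(\xi)$ and $|\nabla\phi|\le4/d$. With $e=\gamma'(t,x)$, Green's formula gives
$$
I(r):=\int_{\Omega(r)}e\cdot\nabla^\perp\phi=\int\phi(\gamma(r,y))\,e\cdot\gamma'(r,y)\dd y .
$$
Clearly $I(s)=0$. If $\gamma(t,y)\in B_d(\xi)$, then $|y-x|\le2M\eta$, so that $e\cdot\gamma'(t,y)\ge|e|^2/2$ by \eqref{eq:basic} when $\eta$ is small. Moreover, $\phi(\gamma(t,y))=1$ for $|y-x|<d/(2|e|)$. Hence $I(t)\gtrsim d$.

On the other hand, for every $r$, the arc--chord bound shows that $\{y:\gamma(r,y)\in B_d(\xi)\}$ has measure $O(d)$. Apply \eqref{eq:weak} with $\varphi=e\cdot\nabla^\perp\phi=O(1/d)$. By \eqref{eq:Ng} and \eqref{eq:flux}, $|I(t)-I(s)|\ls|t-s|$. This proves \eqref{eq:hausdorff}.

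\medskip
\textbf{(IV) The parametrization is Lipschitz.}
Use the notation \eqref{eq:notation} for the pair $\gamma(t),\gamma(s)$. By \eqref{eq:hausdorff}, for each $x$ there is $y$ with $|\gamma(t,x)-\gamma(s,y)|\ls|t-s|$, that is,
$$
z(x)=\gamma(s,y)-\gamma(s,x)+O(|t-s|).
$$
The arc--chord bound gives $|x-y|\ls|z(x)|+|t-s|$. By \eqref{eq:basic}, the chord $\gamma(s,y)-\gamma(s,x)$ is parallel to $\gamma'(s,x)$ up to an error $O(|x-y|^{3/2})$. Since $\|z\|_{C^1}\le2\eta$, it follows that
$$
|w|\le|z\times\gamma'(s)|+|z|\,|z'|\ls|t-s|+|z|^{3/2}+\eta|z|\ls|t-s|+\eta^{1/2}|z| .
$$
Lemma~\ref{lem:slice} now gives $\|z\|_2\ls\|w\|_2\ls|t-s|+\eta^{1/2}\|z\|_2$. For small $\eta$ we conclude that $\|\gamma(t)-\gamma(s)\|_2\ls|t-s|$, which completes the proof.
\end{proof}

\end{document}
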